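\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vect}{vec}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Spp}{\mathcal{S}_p^{++}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\Sh}{\widehat{\Sigma}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

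\title{Multi-task Regression with an Arbitrary Similarity Matrix:\\ Optimal Oracle Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kernel ridge regression with $p$ tasks is tuned by a positive-definite $p\times p$ matrix. We determine the cost of learning this matrix from data. For any set of candidate matrices, including the whole positive-definite cone, we prove an oracle inequality with leading constant one and remainder of order $p\tr\Sigma$, where $\Sigma$ is the noise covariance. The remainder involves neither a logarithm nor the condition number of $\Sigma$. For every kernel matrix $K$ and every $\Sigma$, the minimax regret against the whole cone is of order $\min(\rank K,p)\tr\Sigma$. When $\Sigma$ is unknown, one explicit bias term is added, and we show that it cannot be removed. These results strengthen the oracle inequalities of Solnon, Arlot and Bach (2012), identify the optimal remainder under their assumptions, and prove a corrected form of their conjecture on matrices that are not jointly diagonalizable.
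\end{abstract}

\section{Introduction}

Related regression problems are often better solved together than one by one. The gain depends on knowing how they are related, and this usually has to be learned from the same small sample. In kernel ridge regression with $p$ tasks, the relation is described by a $p\times p$ matrix $M$ \citep{Evg05}. This paper asks how much accuracy is lost when $M$ is chosen from the data.

For a single task with noise variance $\sigma^2$, the answer is known. \citet{Kne94} analyzed the $C_p$ criterion of \citet{Mal73} over ordered families of smoothers, and \citet{AB11} calibrated it with minimal penalties when $\sigma^2$ is unknown. Using $Q$-aggregation \citep{Rig12,DRZ12,DRXZ14}, \citet{Bel18} matched the best of $N$ affine estimators up to $C\sigma^2\ln N$; see \citet{Pen26} for their convex and linear combinations. \citet{BY20} showed that an ordered family costs only $C\sigma^2$, and a union of $N$ such families $C\sigma^2(1+\ln N)$. These aggregation bounds assume white noise of known level. They also do not cover the multi-task smoothers, which form a continuum of dimension $p(p+1)/2$ and do not commute.

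Matrix-valued shrinkage goes back to \citet{EM72} and \citet{BZ80}, and \citet{Mat22} used it for adaptation over multivariate Sobolev ellipsoids. The work closest to ours is that of \citet{SAB12}, who estimate the noise covariance $\Sigma$ by minimal penalties and plug it into $C_p$. Write $T=\tr\Sigma$, and let $c(\Sigma)$ be the condition number of $\Sigma$. Under an assumption on the bias, recalled below as (Hdf), they state two oracle inequalities with leading constant $(1+1/\ln n)^2$. For the unnormalized squared loss, the remainders are of order
\begin{align*}
&c(\Sigma)^4p^3\,T(\ln n)^3 &&\text{for polynomially many matrices (their Theorem 26),}\\
&p\,T(\ln n)^3 &&\text{for jointly diagonalizable matrices (their Theorem 29).}
\end{align*}
Their Remark 33 conjectures that the second bound extends to other sets of matrices that are not too large. We know of no later improvement of these bounds.

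We remove every restriction on the set of matrices. Our main result, Theorem~\ref{thm:agg}, has leading constant one and remainder $CpT$ when $\Sigma$ is known. When $\Sigma$ is estimated, the remainder is $C(pT+n\rho)$, where $\rho$ measures the signal in the eigenspaces of the smallest eigenvalues of the kernel matrix. No assumption is made on the target functions, on $\Sigma$, or on the relative size of $n$ and $p$. Theorem~\ref{thm:sel} gives a similar bound, with leading constant $1+\e$, for the selection rule of \citet{SAB12}. Section~\ref{sec:lower} shows that both $pT$ and $n\rho$ are needed. All proofs are in the appendices.

\subsection{Notations}
\begin{itemize}
\item $n$ is the sample size and $p$ the number of tasks.
\item $\Spp$ is the cone of positive-definite $p\times p$ matrices, and $\preceq$ is the Loewner order.
\item $\|\cdot\|$ is the Euclidean or Frobenius norm, $\|\cdot\|_{\op}$ the operator norm and $\|\cdot\|_1$ the nuclear norm.
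\item $T=\tr\Sigma$, $\mu_{\min}$ is the smallest eigenvalue of $\Sigma$, and $c(\Sigma)=\|\Sigma\|_{\op}/\mu_{\min}$.
\item $C$ denotes an absolute constant, which may change from one occurrence to the next.
\end{itemize}
Losses are not normalized. Dividing by $np$ gives the convention of \citet{SAB12}.

\section{Multi-task Regression: Problem Set-up}

\subsection{The Ridge Estimators}
Let $\mathcal F$ be a reproducing kernel Hilbert space, $X_1,\dots,X_n$ a fixed design and $K\neq0$ its kernel matrix. We observe the $n\times p$ matrix
\[ Y=F+E,\qquad F=(f^j(X_i))_{i,j}, \]
where the rows of $E$ are independent $\N(0,\Sigma)$ vectors and $\Sigma\in\Spp$. For $M\in\Spp$, let $\Fh_M$ be the fitted values of the minimizer over $g\in\mathcal F^p$ of
\[ \frac1{np}\sum_{i,j}\big(Y_{ij}-g^j(X_i)\big)^2+\sum_{j,l}M_{jl}\scal{g^j}{g^l}_{\mathcal F}. \]
Then $\vect\Fh_M=(M^{-1}\otimes K)(M^{-1}\otimes K+npI)^{-1}\vect Y$ \citep[Section 2.1]{SAB12}.

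Multiplying $Y$ on the left by a fixed orthogonal matrix changes neither the law of $E$ nor the loss. We therefore assume that $K/(np)$ is diagonal, with entries $\kappa_1\ge\dots\ge\kappa_n\ge0$. Write $Y_i,F_i,E_i\in\R^p$ for the rows. The $i$-th row of $\Fh_M$ is $A_i(M)Y_i$, where
\[ A_i(M)=\kappa_i(\kappa_iI+M)^{-1},\qquad I\succeq A_1(M)\succeq\dots\succeq A_n(M)\succeq0 . \]
The loss and the risk of $M$ are $L(M)=\|\Fh_M-F\|^2$ and $R(M)=\E L(M)$.

\subsection{Data-driven Choice of the Matrix}
Fix a nonempty set $\M\subseteq\Spp$. Given a symmetric matrix $S$, which stands for $\Sigma$ and may depend on $Y$, put $\pen_S(M)=2\sum_i\tr(A_i(M)S)$.

\begin{definition}
The \emph{selected matrix} $\Mh_S$ minimizes $\|Y-\Fh_M\|^2+\pen_S(M)$ over $\M$. The \emph{aggregate} is $\Ft_S=\int\Fh_M\,d\widehat\pi(M)$, where $\widehat\pi$ minimizes
\begin{equation}\label{eq:Q}
\frac12\Big\|Y-\int\Fh_M\,d\pi(M)\Big\|^2+\int\Big(\frac12\|Y-\Fh_M\|^2+\pen_S(M)\Big)\,d\pi(M)
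\end{equation}
over the probability measures $\pi$ on $\M$.
\end{definition}

The first rule is that of \citet{SAB12}, and the second is the $Q$-aggregate of \citet{Bel18} with $S$ in the penalty. To ensure that minimizers exist, we minimize over the compact closure of $\{(A_i(M))_{i\le n}:M\in\M\}$ and make a measurable choice. The uniform bounds proved below extend to this closure by continuity, so we keep the same notation.

\section{Estimation of the Noise Covariance Matrix}\label{sec:cov}

The effect of using $S$ instead of $\Sigma$ is measured by
\[ \Delta(S)=\inf\Big\{\|\Sigma^{-1/2}U\|^2+\|W\|_1\ :\ S-\Sigma=\tfrac12(U+U^\top)+W\Big\}. \]
In particular $\Delta(\Sigma)=0$, and $\Delta(S)\le\eta^2T$ whenever $(1-\eta)\Sigma\preceq S\preceq(1+\eta)\Sigma$.

We follow the classical practice of estimating the noise from the residuals of a large model \citep{Mal73}. For sparse multi-task linear models, a bias-corrected residual estimator is studied by \citet{TRB22}.

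\begin{definition}
With $r=\lceil n/2\rceil$, let
\[ \Sh=\frac1r\sum_{i>n/2}Y_iY_i^\top,\qquad B=\frac1r\sum_{i>n/2}F_iF_i^\top, \]
and define $\rho=\tr\big(B(\Sigma+B)^{-1}B\big)$ and $\beta=\|\Sigma^{-1/2}B\Sigma^{-1/2}\|_{\op}$.
\end{definition}

\begin{proposition}\label{prop:cov}
For every $x\ge0$, with probability at least $1-e^{-x}$,
\[ n\Delta(\Sh)\le C\big((p+x)T+n\rho\big). \]
If $p+x\le n$, then on the same event $(1-\eta)\Sigma\preceq\Sh\preceq(1+\eta)\Sigma$ with $\eta=C\big(\sqrt{(p+x)/n}+\beta\big)$.
\end{proposition}

To compare with earlier work, let $H_\lambda=K(K+n\lambda I)^{-1}$ and consider, for $z\in\R^p$, the condition
\begin{equation}\tag{H$_z$}
\exists\lambda>0:\qquad \tr H_\lambda\le\sqrt n\quad\text{and}\quad\|(H_\lambda-I)Fz\|^2\le z^\top\Sigma z\,\sqrt{n\ln n}.
\end{equation}
The assumption of \citet{SAB12}, which we call (Hdf), is that (H$_z$) holds for the $p$ vectors of the canonical basis.

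\begin{lemma}\label{lem:bias}
Let $n\ge16$.
\begin{enumerate}
\item[(i)] Under \textup{(Hdf)}, $n\rho\le64\,c(\Sigma)\,pT\ln n$ and $\beta\le8\,p\,c(\Sigma)\sqrt{\ln(n)/n}$.
\item[(ii)] If \textup{(H$_z$)} holds for every $z$, then $n\rho\le64\,T\ln n$ and $\beta\le8\sqrt{\ln(n)/n}$.
\item[(iii)] If $\tr K\le n$ and $f^1,\dots,f^p\in\mathcal F$, then $n\rho\le16\big(\sum_j\|f^j\|_{\mathcal F}^2\big)^2/(n\mu_{\min})$.
\end{enumerate}
\end{lemma}

\begin{rem}[Size of the bias]
By (iii), $n\rho$ tends to zero for fixed targets in $\mathcal F$ and a bounded kernel. Theorem 20 of \citet{SAB12} gives, under (Hdf), a relative error $\eta$ of order $p\,c(\Sigma)^2\sqrt{\ln(n)/n}$ for the minimal-penalty estimator. Item (i) saves a factor $c(\Sigma)$. Under (ii), the error is of order $\sqrt{(p+\ln n)/n}$.
\end{rem}

\section{Oracle Inequalities}

In this section $n$, $p$, $K$, $F$, $\Sigma$ and $\M\subseteq\Spp$ are arbitrary. So is the random symmetric matrix $S$.

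\subsection{A Result with Leading Constant One}

\begin{theorem}\label{thm:agg}
For every $M\in\M$ and $x\ge0$, with probability at least $1-2e^{-x}$,
\[ \|\Ft_S-F\|^2\le L(M)+C\big((p+x)T+n\Delta(S)\big). \]
Moreover,
\begin{align}
\E\|\Ft_\Sigma-F\|^2&\le\inf_{M\in\M}R(M)+C\,p\tr\Sigma,\label{eq:known}\\
\E\|\Ft_{\Sh}-F\|^2&\le\inf_{M\in\M}R(M)+C\,(p\tr\Sigma+n\rho).\label{eq:unknown}
\end{align}
\end{theorem}

\subsection{A Result for the Selected Matrix}
The next bound compares with the best matrix for the observed sample.

\begin{theorem}\label{thm:sel}
For every $x\ge0$, with probability at least $1-3e^{-x}$, for all $\e\in(0,1]$,
\[ L(\Mh_S)\le(1+\e)\inf_{M\in\M}L(M)+\frac C\e\Big(\big(p+x+\ln(1/\e)\big)T+n\Delta(S)\Big). \]
\end{theorem}

Theorems~\ref{thm:agg} and~\ref{thm:sel} are proved in Appendix~\ref{app:oracle}. Take $\e=1/\ln n$ and $x=\delta\ln n$, and apply Proposition~\ref{prop:cov} and Lemma~\ref{lem:bias}. This gives the following.

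\begin{cor}\label{cor}
Assume \textup{(Hdf)}, $n\ge16$ and $\delta\ge1$. Then
\begin{equation}\label{eq:Hdf}
\E\|\Ft_{\Sh}-F\|^2\le\inf_{M\in\M}R(M)+C\,c(\Sigma)\,pT\ln n,
\end{equation}
and, with probability at least $1-4n^{-\delta}$,
\[ L(\Mh_{\Sh})\le\Big(1+\frac1{\ln n}\Big)\inf_{M\in\M}L(M)+C\delta\,c(\Sigma)\,pT(\ln n)^2 . \]
If \textup{(H$_z$)} holds for every $z$, both bounds hold without the factor $c(\Sigma)$.
\end{cor}

\subsection{Comments on Theorems \ref{thm:agg} and \ref{thm:sel}}

\begin{rem}[Comparison with \citealp{SAB12}]
The second bound of Corollary~\ref{cor} divides the remainder of their Theorem 26 by $c(\Sigma)^3p^2\ln n$, and $\M$ need not be finite. The last sentence of the corollary gives the bound conjectured in their Remark 33, with no limit on the size of $\M$, provided that the bias assumption is made in all directions. Remark~\ref{rem:29} shows that (Hdf) alone is not enough for this.
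\end{rem}

\begin{rem}[Minimal penalties]
Theorem~\ref{thm:sel} also applies when $S$ is the minimal-penalty estimator. On the event of Theorem 20 of \citet{SAB12}, $n\Delta(S)\le n\eta^2T$. Their procedure therefore has a remainder of order $c(\Sigma)^4p^2T(\ln n)^2$ for every $\M$.
\end{rem}

\begin{rem}[Small collections]
For $p=1$, \eqref{eq:known} is the ridge case of the bound of \citet{BY20}. We do not claim that $pT$ is optimal for each $\M$. For a few candidates and white noise of known level, the bound of \citet{Bel18} is smaller.
\end{rem}

\section{Lower Bounds}\label{sec:lower}

The first result shows that \eqref{eq:known} is optimal for every covariance matrix as soon as $\rank K\ge p$.

\begin{theorem}\label{thm:low1}
Let $p\ge2$ and $s=\rank K$. For every $\Sigma\in\Spp$,
\[ \frac16\min(s,p)\tr\Sigma\ \le\ \inf_{\Fh}\sup_F\Big\{\E\|\Fh-F\|^2-\inf_{M\in\Spp}R(M)\Big\}\ \le\ C\min(s,p)\tr\Sigma, \]
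where the infimum is over all estimators, which may use $\Sigma$. The lower bound still holds if the columns of $F$ are restricted to the range of $K$.
\end{theorem}

If $p\le s\le n/2$, these restricted targets have $\rho=0$. By \eqref{eq:unknown}, the optimal rate is then attained without knowing $\Sigma$. In general, not knowing $\Sigma$ has a cost.

\begin{theorem}\label{thm:low2}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, $p\ge2$, $K=I_n$ and $\gamma_{\max}=p^{-1}\sqrt{n/\ln n}$. Let $2\le\gamma\le\gamma_{\max}$ and $0\le\e\le\gamma/(50\gamma_{\max})$. There is a set $\M$ of two commuting matrices such that, for every estimator $\Fh$ depending only on $Y$, some pair $(F,\Sigma)$ satisfies \textup{(Hdf)}, $c(\Sigma)\le\gamma$, $\tr\Sigma\le p$, $\|F\|^2\le n$ and
\[ \E\|\Fh-F\|^2\ \ge\ (1+\e)\min_{M\in\M}R(M)+\frac{\gamma p^2\ln n}{160}. \]
\end{theorem}

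Since $\gamma p^2\ge c(\Sigma)pT$, the remainder in \eqref{eq:Hdf} is optimal up to a constant, including its factors $c(\Sigma)$ and $\ln n$. By Lemma~\ref{lem:bias}(i), it follows that $n\rho$ cannot be replaced by $o(n\rho)$ in \eqref{eq:unknown}.

\begin{rem}[On assumption (Hdf)]\label{rem:29}
Take $p=2$, $\gamma=\gamma_{\max}$ and $\e=1/50$. Theorem~\ref{thm:low2} forces a remainder of order $\sqrt{n\ln n}$ for a jointly diagonalizable set. So the remainder $pT(\ln n)^3$ in Theorem 29 of \citet{SAB12} cannot hold under (Hdf) alone. Their proof estimates the variance along the common eigenvectors of $\M$, and needs (H$_z$) along these vectors.
\end{rem}

\section{Conclusion and Future Work}
Learning the whole similarity matrix costs $\tr(\Sigma)/n$ in normalized risk, up to a constant, and this is optimal when $\rank K\ge p$. Estimating $\Sigma$ adds one bias term, which is unavoidable in general. Three questions are left open. Our leading constant is one against $\inf_MR(M)$, but only $1+\e$ against the random quantity $\inf_ML(M)$. The proofs use Gaussian noise. Finally, \eqref{eq:Q} is a convex quadratic program when $\M$ is finite, but we give no efficient algorithm for the whole cone.

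\appendix

\section{Some Useful Tools}
Throughout, $E_i=\Sigma^{1/2}\xi_i$ with independent $\xi_i\sim\N(0,I_p)$. We use Gaussian concentration, symmetrization, the maximal inequality for finitely many sub-Gaussian variables and the bounded differences inequality \citep{BLM13}. We also use two classical facts.

\begin{itemize}
\item[(F1)] \citep{DS01} Let $\Xi$ be an $r\times p$ standard Gaussian matrix and $t\ge0$. With probability at least $1-e^{-t^2/2}$, $\|\Xi\|_{\op}\le\sqrt r+\sqrt p+t$. With probability at least $1-2e^{-t^2/2}$, $\|\Xi^\top\Xi/r-I\|_{\op}\le2\delta+\delta^2$, where $\delta=(\sqrt p+t)/\sqrt r$.
\item[(F2)] \citep{War68} If $P_1,\dots,P_q$ are real polynomials of degree at most $d$ in $k\le q$ variables, their signs take at most $(4edq/k)^k$ values in $\{-1,1\}^q$. Adding a small positive constant to each $P_i$ gives the same bound for the vectors $(\mathbf 1\{P_i<0\})_{i\le q}$.
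\end{itemize}

The next lemma is proved by the method of mixtures for self-normalized sums \citep{PLS09}.

\begin{lemma}\label{lem:self}
For each $i$, let $z_i\in\R^p$ be a deterministic affine function of $\xi_i$, and put $g_i(\theta)=\scal\theta{z_i}$. For $x\ge0$, with probability at least $1-e^{-x}$, for all $v,\theta\in\R^p$,
\[ \Big|\sum_i\big(\scal v{\xi_i}g_i(\theta)-\E[\scal v{\xi_i}g_i(\theta)]\big)\Big|\le C\sqrt{p+x}\,\|v\|\Big(\sum_i\big(g_i(\theta)^2+\E g_i(\theta)^2\big)\Big)^{1/2}. \]
\end{lemma}

\begin{proof}
Fix $i$, $\theta$ and a unit vector $v$, and let $\eta=\scal v{\xi_i}$. Write $g=g_i(\theta)=\alpha+s\eta$, where $s=\E[\eta g]$ and $\alpha$ is independent of $\eta$. Then
\[ \E[e^{\eta g-g^2}\mid\alpha]=\frac1{\sqrt{2\pi}}\int e^{-\frac12[(\eta-g)^2+g^2]}\,d\eta\le(1-2s+2s^2)^{-1/2}\le e^{s+s^2}. \]
The first inequality holds because the bracket is a nonnegative quadratic in $\eta$ with leading coefficient $1-2s+2s^2$. The second follows from $e^{2s+2s^2}\ge1+2s+2s^2$ and $(1+2s+2s^2)(1-2s+2s^2)=1+4s^4$. As $s^2\le\E g^2$, we obtain
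\begin{equation}\label{eq:exp}
\E\exp(\eta g-\E[\eta g]-g^2-\E g^2)\le1.
\end{equation}

The $z_i$ lie almost surely in the range of $\sum_i\E z_iz_i^\top$. After restricting to this range and changing variables, we may assume $\sum_i\E z_iz_i^\top=I_d$ with $d\le p$. Let
\[ \Gamma=2I_d+\sum_iz_iz_i^\top,\qquad \Psi_v=\sum_i\big(\scal v{\xi_i}z_i-\E[\scal v{\xi_i}z_i]\big). \]
Multiply \eqref{eq:exp} over $i$ and integrate against $\pi^{-d/2}e^{-\|\theta\|^2}d\theta$. This gives
\[ \E\big[(\det\Gamma)^{-1/2}\exp(\Psi_v^\top\Gamma^{-1}\Psi_v/4)\big]\le1 . \]
So $\Psi_v^\top\Gamma^{-1}\Psi_v\le4y+2\ln\det\Gamma$ with probability at least $1-e^{-y}$.

The Gaussian vector $(z_i)_i$ has mean squared norm $d$, and its covariance is block diagonal with norm at most one. Hence $\sum_i\|z_i\|^2\le2d+4y$ with probability at least $1-e^{-y}$, and then $\ln\det\Gamma\le\tr(\Gamma-I_d)\le3p+4y$.

Take $y=x+\ln(5^p+1)$ and a union bound over a $1/2$-net of the unit sphere with at most $5^p$ points. Since $\Psi_v$ is linear in $v$, we get $\|\Gamma^{-1/2}\Psi_v\|\le C\sqrt{p+x}\,\|v\|$ for all $v$. The Cauchy--Schwarz inequality completes the proof.
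\end{proof}

\section{Proofs of the Results of Section~\ref{sec:cov}}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
Let $\Xi$ and $F_\circ$ be the $r\times p$ matrices with rows $\xi_i$ and $F_i$, $i>n/2$. Put $G=\Xi^\top\Xi/r-I$ and $H=\Xi^\top F_\circ/r$, so that
\[ \Sh-\Sigma=\Sigma^{1/2}G\Sigma^{1/2}+\Sigma^{1/2}H+H^\top\Sigma^{1/2}+B . \]
Let $P$ be the orthogonal projector on the column space of $F_\circ$, which has rank at most $p$, and let $\omega=(p+x)/n$. By (F1), with probability at least $1-e^{-x}$,
\[ \|G\|_{\op}\le C(\sqrt\omega+\omega)\qquad\text{and}\qquad\|P\Xi\|_{\op}^2\le Cr\omega. \]
Write $B=B_1+B_2$, with $B_2=B(\Sigma+B)^{-1}B\succeq0$ and
\[ B_1=\Sigma(\Sigma+B)^{-1}B=\Sigma-\Sigma(\Sigma+B)^{-1}\Sigma . \]
Then $\|B_2\|_1=\rho$. The first expression for $B_1$ gives $\|\Sigma^{-1/2}B_1\|^2\le\rho$. The second shows that $B_1$ is symmetric with $B_1\preceq\Sigma$, so $\tr B\le T+\rho$.

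Suppose $\omega\le1$. Take $U=\Sigma^{1/2}G\Sigma^{1/2}+2\Sigma^{1/2}H+B_1$ and $W=B_2$. Since $H=(P\Xi)^\top F_\circ/r$ and $\|F_\circ\|^2=r\tr B$, we have $\|H\|^2\le C\omega\tr B$. Hence
\[ \Delta(\Sh)\le C(\omega T+\omega\tr B+\rho)\le C(\omega T+\rho). \]
Also $\|H\Sigma^{-1/2}\|_{\op}\le C\sqrt{\omega\beta}\le C(\omega+\beta)$, which gives the value of $\eta$.

Suppose $\omega>1$. Take $U=0$. Then
\[ \Delta(\Sh)\le T+\tr\Sh\le T+2\tr B+2(1+\|G\|_{\op})T\le C(\omega T+\rho).\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
We have $\rho\le\tr(B\Sigma^{-1}B)\le\min\{\beta^2T,(\tr B)^2/\mu_{\min}\}$ and $\beta\le\tr B/\mu_{\min}$. Under (H$_z$), the eigenvalues of $H_\lambda$ of index $i>n/2$ are at most $2/\sqrt n\le1/2$. Therefore
\[ z^\top Bz\le\frac4r\|(H_\lambda-I)Fz\|^2\le8\,z^\top\Sigma z\sqrt{\ln(n)/n}. \]
This gives (ii). Under (Hdf) it gives $\tr B\le8T\sqrt{\ln(n)/n}$, and (i) follows from $T/\mu_{\min}\le p\,c(\Sigma)$.

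For (iii), each column $F^j$ lies in the range of $K$ and satisfies $F^{j\top}K^+F^j\le\|f^j\|_{\mathcal F}^2$. The eigenvalues of $K$ of index $i>n/2$ are at most $2$. So $\tr B\le4\sum_j\|f^j\|_{\mathcal F}^2/n$.
\end{proof}

\section{Proof of Theorems~\ref{thm:agg} and~\ref{thm:sel}}\label{app:oracle}

The outline is as follows.
\begin{enumerate}
\item We control the error of the ideal penalty one eigenvector of $M$ at a time. Each eigenvector $u$ costs about $p\,u^\top\Sigma u$, and these costs add up to $pT$ (Proposition~\ref{prop:A}).
\item We show that empirical and mean squared distances are equivalent, up to the same additive error (Proposition~\ref{prop:B}).
\item We insert both bounds into the optimality conditions of the two procedures.
\end{enumerate}

\subsection{Key Quantities}
Fix a deterministic $M^*\in\Spp$ and let $A_i^*=A_i(M^*)$. In Section~\ref{app:iso} we also allow $A_i^*=0$ for all $i$. For $M\in\Spp$ and deterministic vectors $\Phi_i\in\R^p$, define
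\begin{align*}
D_i&=A_i(M)-A_i^*, & h_i&=\|D_i\Sigma^{1/2}\|^2, & V&=\sum_ih_i,\\
\Qh&=\sum_i\|D_iY_i-\Phi_i\|^2, & Q&=V+\sum_i\|D_iF_i-\Phi_i\|^2, & Z_S&=\sum_i\big(\scal{E_i}{D_iY_i}-\tr(D_iS)\big).
\end{align*}
These are functions of $M$, and $Q=\E\Qh$ for fixed $M$. Note that $\|D_i\|_{\op}\le1$. Unless stated otherwise, $\Phi=0$.

For $u\in\R^p$ and $m>0$, define
\[ a_i(m)=\frac{\kappa_i}{\kappa_i+m},\qquad d_i=(a_i(m)I-A_i^*)u,\qquad b_i=\Sigma^{1/2}d_i,\qquad v=\Sigma^{1/2}u . \]
If $Mu=mu$, then $d_i=D_iu$. Given a spectral decomposition $M=\sum_km_ku_ku_k^\top$, we write $d_{ki},b_{ki},v_k$ for the vectors attached to $(u_k,m_k)$. Then
\begin{equation}\label{eq:sum}
\sum_k\|v_k\|^2=T,\qquad\sum_k\|b_{ki}\|^2=h_i,\qquad\sum_k\scal{d_{ki}}y^2=\|D_iy\|^2\quad(y\in\R^p).
\end{equation}

\subsection{Concentration of the Ideal Penalty}

\begin{proposition}\label{prop:A}
For $x\ge0$, with probability at least $1-e^{-x}$, for all $M\in\Spp$ and $\e\in(0,1]$,
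\[ |Z_\Sigma|\le\e(\Qh+Q)+\frac C\e\big(p+x+\ln(1/\e)\big)T . \]
\end{proposition}

\begin{proof}
For a vector $v$ and a sequence of vectors $d=(d_i)_i$, let
\begin{align*}
z(v,d)&=\sum_i\big(\scal v{\xi_i}\scal{d_i}{Y_i}-v^\top\Sigma^{1/2}d_i\big),\\
N(d)^2&=\sum_i\big(\scal{d_i}{Y_i}^2+\scal{d_i}{F_i}^2+d_i^\top\Sigma d_i\big).
\end{align*}
Then $Z_\Sigma=\sum_kz(v_k,d_k)$ and $\sum_kN(d_k)^2=\Qh+Q$. Rows with $\kappa_i=0$ contribute nothing.

\emph{1. Separation of variables.} Let $\lambda_1>\dots>\lambda_J$ be the distinct values of $2^{\lfloor\log_2\kappa_i\rfloor}$ for $\kappa_i>0$, and put $\lambda_0=\infty$ and $\lambda_{J+1}=0$. For $m>0$, define $j=j(m)\in\{0,\dots,J\}$ by $\lambda_{j+1}\le m<\lambda_j$. Then
\begin{align*}
\frac1{\kappa_i+m}&=\sum_{\nu\ge0}\frac{(\lambda_j-m)^\nu}{(\kappa_i+\lambda_j)^{\nu+1}}&&\text{if }\kappa_i\ge\lambda_j,\\
\frac1{\kappa_i+m}&=\sum_{\nu\ge0}\frac{\lambda_{j+1}}m\Big(1-\frac{\lambda_{j+1}}m\Big)^\nu\frac{\kappa_i^\nu}{(\kappa_i+\lambda_{j+1})^{\nu+1}}&&\text{if }0<\kappa_i<\lambda_j .
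\end{align*}
In the second case $\kappa_i<2\lambda_{j+1}$. So both series are geometric with ratio in $[0,2/3]$. For fixed $j$, each term is a function of $m$ times a function of $i$. Moreover,
\[ d_i=\frac1{\kappa_i+m}A_i^*(M^*-mI)u . \]
Numbering the two cases by $\iota\in\{1,2\}$, we can thus write $d=\sum_{\nu,\iota}d^{\nu,\iota}$ with
\[ d_i^{\nu,\iota}=t_i^{j,\nu,\iota}A_i^*\theta^{\nu,\iota}. \]
Here the scalar $t_i^{j,\nu,\iota}$ depends only on its indices, and the vector $\theta^{\nu,\iota}\in\R^p$ does not depend on $i$. Each $d_i^{\nu,\iota}$ is a multiple of $d_i$ by a factor in $[0,(2/3)^\nu]$, so $N(d^{\nu,\iota})\le(2/3)^\nu N(d)$.

\emph{2. Union bound.} Let $\mathcal J$ consist of $0$, $J$ and the indices $j(m^*)$ of the eigenvalues $m^*$ of $M^*$. Let $s_j$ be the distance from $j$ to $\mathcal J$. Since $\mathcal J$ has at most $p+2$ elements, $\sum_j(1+s_j)^{-2}\le10p$.

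For each $(j,\nu,\iota)$, apply Lemma~\ref{lem:self} to $z_i=t_i^{j,\nu,\iota}A_i^*Y_i$, with $x$ replaced by $x+\nu+2\ln(1+s_j)+\ln(40p)$. The failure probabilities sum to at most $e^{-x}$. On the remaining event, summing over $\nu$ and $\iota$ gives, for all $(u,m)$,
\begin{equation}\label{eq:dir}
|z(v,d)|\le C\sqrt{p+x+\ln(1+s_{j(m)})}\;\|v\|\,N(d).
\end{equation}

\emph{3. A distant eigenvalue creates variance.} Let $\|u\|=1$, $j=j(m)$ and $s=s_j$. We claim that
\begin{equation}\label{eq:loc}
s\|v\|^2\le C\Big(\sum_i\|b_i\|^2+\|\Sigma\|_{\op}\Big).
\end{equation}
This is clear if $s<4$. Otherwise let $t=\lfloor s/2\rfloor\le s-2$. For $l=1,\dots,t$, choose rows $i_l$ and $i_l'$ with
\[ \kappa_{i_l}\in[\lambda_{j-l},2\lambda_{j-l}),\qquad\kappa_{i_l'}\in[\lambda_{j+2+l},2\lambda_{j+2+l}). \]
These $2t$ rows exist because $s\le j\le J-s$, and they are distinct. Since $\kappa_{i_l}\ge2m$ and $\kappa_{i_l'}\le m/2$, we have $a_{i_l}(m)-a_{i_l'}(m)\ge1/3$.

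An eigenvalue $m^*$ of $M^*$ satisfies either $m^*\ge\lambda_{j-s+1}$ or $m^*<\lambda_{j+s}$. In the first case, $a_i(m^*)\le\kappa_i/m^*\le2^{t+2-s}$ for all the chosen rows. In the second, $1-a_i(m^*)\le m^*/\kappa_i\le2^{t+2-s}$ for all of them. Hence $\|A^*_{i_l}-A^*_{i_l'}\|_{\op}\le4\cdot2^{-s/2}$, and
\[ \|v\|/3\le\|b_{i_l}\|+\|b_{i_l'}\|+4\cdot2^{-s/2}\|\Sigma\|_{\op}^{1/2}. \]
Squaring and summing over $l$ proves \eqref{eq:loc}.

\emph{4. Conclusion.} By \eqref{eq:sum} and \eqref{eq:loc}, $\sum_ks_{j(m_k)}\|v_k\|^2\le C(V+pT)$. Also $\ln(1+s)\le\e^2s+2\ln(1/\e)$. Summing \eqref{eq:dir} over $k$ with the Cauchy--Schwarz inequality gives
\[ |Z_\Sigma|\le C\Big(\big(p+x+\ln(1/\e)\big)T+\e^2V\Big)^{1/2}(\Qh+Q)^{1/2}. \]
Since $V\le Q$, the result follows after dividing $\e$ by a constant.
\end{proof}

\subsection{Comparison of Empirical and Mean Distances}\label{app:iso}

We cut $\{1,\dots,n\}$ into consecutive blocks of length $q$. Some blocks will be atypical. The next lemma shows that they carry little of $V$, uniformly in $M$ and however large $n$ is.

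\begin{lemma}\label{lem:thin}
Let $\zeta_1,\dots,\zeta_n\ge0$ satisfy $\E\zeta_i^2\le\eta^2$, and suppose that their restrictions to the blocks are mutually independent. Then
\[ \E\sup_{M\in\Spp}\frac{\sum_i\zeta_ih_i}{V+T}\le Cp^2q\,\eta . \]
\end{lemma}

\begin{proof}
Let $g_i=h_i/(V+T)$, so that $\sum_ig_i\le1$. For $\tau\in(0,1)$, define the deterministic set $U_\tau=\{i:\sup_Mg_i>\tau\}$.

\emph{1. Size of $U_\tau$.} Put $\delta=\sqrt{\tau/(2p)}$ and $\ell=\lceil2/\tau\rceil$. Group the rows by the value of $\lfloor\tr(A_i^*)/\delta\rfloor$. As $A_i^*$ is nonincreasing in the Loewner order, there are at most $p/\delta+1$ groups, each is an interval, and $\|A_i^*-A_{i'}^*\|_{\op}\le\delta$ within a group.

Suppose that row $i$ has at least $\ell$ rows of its group on each side. Fix a unit vector $u$ and $m>0$. The function $\phi(a)=\|av-\Sigma^{1/2}A_i^*u\|$ is convex, and $a_{i'}(m)$ is monotone in $i'$. So on at least one side of $i$, every row $i'$ of the group satisfies
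\[ \|b_i\|=\phi(a_i(m))\le\phi(a_{i'}(m))\le\|b_{i'}\|+\delta\sqrt T. \]
Thus $\|b_i\|^2\le\frac2\ell\sum_{i'}\|b_{i'}\|^2+2\delta^2T$. Summing over an eigenbasis of $M$ gives
\[ h_i\le2V/\ell+2p\delta^2T\le\tau(V+T), \]
so $i\notin U_\tau$. Therefore $|U_\tau|\le2\ell(p/\delta+1)\le C(p/\tau)^{3/2}$.

\emph{2. Level sets.} For fixed $M$, $h_i$ is the value at $\kappa_i$ of a rational function of degree at most $4p$ with no pole in $[0,\infty)$. So $\{i:g_i>\tau\}$ is a union of at most $4p+1$ intervals of indices, all contained in $U_\tau$. Let
\[ \Theta_\tau=\max_l\Big|\sum_{i\in U_\tau,\,i\le l}(\zeta_i-\E\zeta_i)\Big|. \]
Writing $g_i=\int_0^1\mathbf 1\{g_i>\tau\}\,d\tau$, we get for every $M$
\[ \sum_i\zeta_ig_i\le\eta+2(4p+1)\int_0^1\Theta_\tau\,d\tau . \]
The $\zeta_i$ in one residue class modulo $q$ are independent. Doob's inequality, applied to each class, gives $\E\Theta_\tau\le2q\eta|U_\tau|^{1/2}\le Cq\eta(p/\tau)^{3/4}$. This is integrable on $(0,1)$, which proves the lemma.
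\end{proof}

\begin{proposition}\label{prop:B}
Fix $(A_i^*)$ and $\Phi$. For $x\ge0$, with probability at least $1-e^{-x}$, for all $M\in\Spp$,
\[ Q\le C\Qh+C(p+x)T\qquad\text{and}\qquad\Qh\le CQ+C(p+x)T . \]
\end{proposition}

\begin{proof}
Let $q=\lceil C_0(p+x)\rceil$, where $C_0$ is a large absolute constant. We may assume that $q$ divides $n$. Indeed, appending rows with $\kappa_i=0$, $F_i=\Phi_i=0$ and independent noise changes neither $Q$ nor $\Qh$. For $(u,m)\in\R^p\times(0,\infty)$, put $w_i=\scal{d_i}{Y_i}-\scal u{\Phi_i}$. Call a block $\mathcal I$ \emph{good} if
\begin{enumerate}
\item[(a)] $\sum_{i\in\mathcal I}\xi_i\xi_i^\top\preceq9qI$, and
\item[(b)] for every $(u,m)$, at least $q/2$ rows $i\in\mathcal I$ satisfy $w_i^2\ge\|b_i\|^2/64$.
\end{enumerate}

\emph{1. Most blocks are good.} By (F1), (a) fails with probability at most $e^{-q/2}$. For (b) we use the small-ball method \citep{KM15}. Let $\chi_i(u,m)=\mathbf 1\{w_i^2<\|b_i\|^2/64\}$. As $w_i$ is Gaussian with variance $\|b_i\|^2$, we have $\E\chi_i\le1/8$.

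After multiplication by $(\kappa_i+m)^2$, the inequality defining $\chi_i$ is polynomial of degree at most $4$ in $(u,m)$. By (F2), for given data the vector $(\chi_i)_{i\in\mathcal I}$ takes at most $(16eq/(p+1))^{p+1}$ values. Symmetrization and the maximal inequality give
\[ \E\sup_{u,m}\sum_{i\in\mathcal I}\chi_i\le\frac q8+2\sqrt{2q(p+1)\ln\frac{16eq}{p+1}}\le\frac q4 \]
for $C_0$ large. By the bounded differences inequality, (b) fails with probability at most $e^{-q/8}$.

\emph{2. Bad blocks.} Let $\zeta_i=1+\|\xi_i\|^2$ if $i$ lies in a bad block, and $\zeta_i=0$ otherwise. By the Cauchy--Schwarz inequality, $\E\zeta_i^2\le Cp^2e^{-q/16}$. Apply Lemma~\ref{lem:thin} and Markov's inequality, and note that $\|D_iE_i\|^2\le h_i\|\xi_i\|^2$. Outside an event of probability $Cp^3qe^{-q/32}$, which is at most $e^{-x}$ for $C_0$ large, we have for all $M$
\begin{equation}\label{eq:bad}
\sum_{i\text{ in a bad block}}\big(h_i+\|D_iE_i\|^2\big)\le\frac{V+T}2 .
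\end{equation}

\emph{3. Good blocks.} Let $o_{\mathcal I}(m)=\max_{i\in\mathcal I}a_i(m)-\min_{i\in\mathcal I}a_i(m)$. By monotonicity, $\sum_{\mathcal I}o_{\mathcal I}(m)^2\le1$. With $(u_l^*,m_l^*)$ the eigenpairs of $M^*$, define
\[ \Omega_{\mathcal I}=\sum_ko_{\mathcal I}(m_k)^2u_ku_k^\top+\sum_lo_{\mathcal I}(m_l^*)^2u_l^*u_l^{*\top},\qquad\omega_{\mathcal I}=\tr(\Omega_{\mathcal I}\Sigma), \]
omitting the second sum if $A^*=0$. Then $\sum_{\mathcal I}\omega_{\mathcal I}\le2T$.

Let $\bar D$ be the value of $D_i$ at the first row of $\mathcal I$. For $i\in\mathcal I$ and $y\in\R^p$,
\begin{equation}\label{eq:osc}
\|(D_i-\bar D)y\|^2\le2y^\top\Omega_{\mathcal I}y,\qquad\text{hence}\qquad\|(D_i-\bar D)\Sigma^{1/2}\|^2\le2\omega_{\mathcal I}.
\end{equation}
On a good block, (a) gives $\sum_{i\in\mathcal I}E_iE_i^\top\preceq9q\Sigma$. Together with \eqref{eq:osc}, this yields
\begin{equation}\label{eq:up}
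\sum_{i\in\mathcal I}\|D_iE_i\|^2\le18q\|\bar D\Sigma^{1/2}\|^2+36q\omega_{\mathcal I}\le C\sum_{i\in\mathcal I}h_i+Cq\omega_{\mathcal I}.
\end{equation}

For a bound in the other direction, fix an eigenpair $(u,m)$ of $M$. Let $\bar b=\Sigma^{1/2}\bar Du$, and let $\mathcal I'$ be the set of rows given by (b). Then
\[ q\|\bar b\|^2\le2\sum_{i\in\mathcal I'}\|\bar b\|^2\le256\sum_{i\in\mathcal I}w_i^2+4\sum_{i\in\mathcal I}\|b_i-\bar b\|^2 . \]
So $\sum_{\mathcal I}\|b_i\|^2\le512\sum_{\mathcal I}w_i^2+10\sum_{\mathcal I}\|b_i-\bar b\|^2$. Summing over an eigenbasis of $M$ and using \eqref{eq:osc}, we get
\begin{equation}\label{eq:down}
\sum_{i\in\mathcal I}h_i\le512\sum_{i\in\mathcal I}\|D_iY_i-\Phi_i\|^2+20q\omega_{\mathcal I}.
\end{equation}

\emph{4. Conclusion.} Sum \eqref{eq:down} and \eqref{eq:up} over the good blocks and add \eqref{eq:bad}. This gives
\[ V\le C\Qh+CqT\qquad\text{and}\qquad\sum_i\|D_iE_i\|^2\le CV+CqT. \]
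Both claims now follow from $D_iY_i-\Phi_i=(D_iF_i-\Phi_i)+D_iE_i$ and the triangle inequality.
\end{proof}

\subsection{The Proof Itself}
Suppose that $S-\Sigma=\frac12(U+U^\top)+W$. Since $D_i$ is symmetric and $\|D_i\|_{\op}\le1$,
\[ \Big|\sum_i\tr\big(D_i(S-\Sigma)\big)\Big|\le\sqrt{nV}\,\|\Sigma^{-1/2}U\|+n\|W\|_1 . \]
Hence $|Z_S-Z_\Sigma|\le\e V+n\Delta(S)/\e$ for $\e\in(0,1]$. Combine this with Propositions~\ref{prop:A} and~\ref{prop:B} for $\Phi=0$, and divide $\e$ by a constant. With probability at least $1-2e^{-x}$, for all $M$ and $\e\in(0,1]$,
\begin{equation}\label{eq:master}
|Z_S(M)|\le\e\|\Fh_M-\Fh_{M^*}\|^2+\frac C\e\mathcal R_\e,\qquad\mathcal R_\e=\big(p+x+\ln(1/\e)\big)T+n\Delta(S).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:agg}]
Let $M^*\in\M$ be the matrix with which we compare. We first recall the deterministic argument of \citet[Proposition 3.2]{Bel18}. Put
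\[ G_M=\Fh_M-\Fh_{M^*},\qquad\bar G=\int G_M\,d\widehat\pi,\qquad H=\Fh_{M^*}-Y. \]
The derivative of \eqref{eq:Q} at $\widehat\pi$, in the direction of the Dirac mass at $M^*$, is nonnegative. This reads
\[ 2\scal H{\bar G}+\|\bar G\|^2\le-\int\Big(\frac12\|G_M\|^2+2\sum_i\tr(D_iS)\Big)d\widehat\pi . \]
Since $\|\Ft_S-F\|^2-L(M^*)=2\scal{H+E}{\bar G}+\|\bar G\|^2$, we obtain
\[ \|\Ft_S-F\|^2-L(M^*)\le\int\Big(2Z_S(M)-\frac12\|G_M\|^2\Big)d\widehat\pi(M). \]
The first claim follows from \eqref{eq:master} with $\e=1/4$. For \eqref{eq:known} and \eqref{eq:unknown}, use $\Delta(\Sigma)=0$ or Proposition~\ref{prop:cov}, integrate the tail bound over $x$, and take the infimum over $M^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sel}]
Choose $M^*\in\M$ with $R(M^*)\le\inf_\M R+T$. Apply Proposition~\ref{prop:B} once more, with $A^*=0$ and $\Phi=F$, so that $\Qh=L(M)$ and $Q=R(M)$. With probability at least $1-e^{-x}$, for all $M\in\M$,
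\[ L(M^*)\le CR(M^*)+C(p+x)T\le CR(M)+C(p+x)T\le CL(M)+C(p+x)T . \]
Since $\|\Fh_M-\Fh_{M^*}\|^2\le2L(M)+2L(M^*)$, \eqref{eq:master} then gives
\[ |Z_S(M)|\le C\e L(M)+C\mathcal R_\e/\e. \]
The criterion minimized by $\Mh_S$ equals $L(M)-2Z_S(M)$ plus a quantity that does not depend on $M$. Therefore
\[ (1-C\e)L(\Mh_S)\le(1+C\e)L(M)+C\mathcal R_\e/\e \]
for all $M\in\M$. Dividing $\e$ by a constant completes the proof.
\end{proof}

\section{Proofs of the Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:low1}]
If $s\ge p$, the upper bound is \eqref{eq:known}. If $s<p$, keep the first $s$ rows of $Y$ and set the others to zero. The risk is $sT+\sum_{i>s}\|F_i\|^2$, while $R(M)\ge\sum_{i>s}\|F_i\|^2$ for every $M$.

For the lower bound, we may rotate the tasks so that $\Sigma$ is diagonal, with entries $\sigma_1^2\ge\dots\ge\sigma_p^2$. Let $k=\min(s,\lfloor p/2\rfloor)$, and let $J$ be the $s\times k$ matrix formed by $I_k$ above zeros. Let $\Theta\in\R^{k\times(p-k)}$ and $N\in\R^{s\times k}$ have independent $\N(0,\tau^2)$ entries. For $t>0$, let the first $s$ rows of $F$ be
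\[ \big(J\Theta,\ tJ+N\big)=(tJ+N)\big(\Theta/t,\ I_k\big)-\big(N\Theta/t,\ 0\big), \]
and let the other rows be zero. The entries of $F$ are independent and Gaussian or constant. So the Bayes risk does not depend on $t$, and equals
\[ k\sum_{j\le p-k}\frac{\sigma_j^2\tau^2}{\sigma_j^2+\tau^2}+s\sum_{j>p-k}\frac{\sigma_j^2\tau^2}{\sigma_j^2+\tau^2}. \]

Let $\Pi$ be the orthogonal projector on the row space of $(\Theta/t,I_k)$. Along $M=y^{-1}\Pi+y(I-\Pi)$ with $y\to\infty$, we have $A_i(M)\to\Pi$ for $i\le s$. Hence
\[ \inf_MR(M)\le\|F(I-\Pi)\|^2+s\tr(\Pi\Sigma)\le\|N\Theta\|^2/t^2+s\tr(\Pi\Sigma). \]
As $t\to\infty$, the prior mean of the right-hand side tends to $s\sum_{j>p-k}\sigma_j^2$. The supremum over $F$ is at least the prior mean. Letting $t\to\infty$ and then $\tau\to\infty$, the minimax regret is at least
\[ k\sum_{j\le p-k}\sigma_j^2\ge\frac{kT}2\ge\frac{\min(s,p)\,T}6.\qedhere \]
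\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low2}]
Let $w=(1,\dots,1)^\top/\sqrt p$ and $\theta=1/(4\gamma_{\max})$, so that $\gamma\theta\le1/4$. Define
\[ \Sigma_1=I-(1-1/\gamma)ww^\top,\qquad\Sigma_0=\Sigma_1+\theta ww^\top . \]
Both matrices have trace at most $p$, condition number at most $\gamma$, and diagonal entries at least $1/2$. Consider two models:
\begin{itemize}
\item model 0: $F=0$ and $\Sigma=\Sigma_0$;
\item model 1: $F=gw^\top$ with $g\sim\N(0,\theta I_n)$, and $\Sigma=\Sigma_1$.
\end{itemize}
The marginal law of $Y$ is the same in both.

Assumption (Hdf) holds in model 0. In model 1 it holds on $\mathcal G=\{\|g\|^2\le2n\theta\}$, by taking $\lambda$ large, since each column of $F$ then has squared norm at most $\frac12\sqrt{n\ln n}$. On $\mathcal G$ we also have $\|F\|^2\le n$. The complement of $\mathcal G$ has probability at most $e^{-n/8}$.

Let $\alpha=\gamma\theta/(1+\gamma\theta)$. In model 1, the posterior mean is $\bar F=\alpha Yww^\top$ and the Bayes risk is $n\alpha/\gamma$. Put
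\[ \Lambda=\E\|\bar F\|^2=n\alpha\theta\ge\frac45n\gamma\theta^2=\frac{\gamma p^2\ln n}{20}. \]
Let $\M=\{M_0,M_1\}$, where $M_0=tI$ and $M_1=mww^\top+t(I-ww^\top)$, and $m$ is chosen so that $a_i(m)=\alpha$. For $t$ large, $R(M_0)\le\Lambda/20$ in model 0, and the prior mean of $R(M_1)$ is at most $n\alpha/\gamma+\Lambda/20$ in model 1.

Fix an estimator $\Fh$. Let $\mathcal R$ be the positive part of the supremum of $\E\|\Fh-F\|^2-(1+\e)\min_\M R$ over $(0,\Sigma_0)$ and the pairs $(gw^\top,\Sigma_1)$ with $g\in\mathcal G$. Projecting $\Fh$ on the ball $\{\|\cdot\|^2\le2n\theta\}$ does not increase $\mathcal R$, so we assume that $\Fh$ lies in this ball. Then, in model 1,
\[ \E\big[\|\Fh-F\|^2\mathbf 1_{\mathcal G^c}\big]\le4\,\E\big[\|g\|^2\mathbf 1_{\mathcal G^c}\big]\le Cn\theta e^{-n/16}\le\Lambda/20 \]
for $n\ge n_0$, because $\alpha\ge\frac45\sqrt{\ln(n)/n}$. The two models now give, respectively,
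\begin{align*}
\E\|\Fh\|^2&\le\mathcal R+(1+\e)\Lambda/20,\\
n\alpha/\gamma+\E\|\Fh-\bar F\|^2&\le\mathcal R+(1+\e)(n\alpha/\gamma+\Lambda/20)+\Lambda/20,
\end{align*}
where both expectations refer to the common law of $Y$. We have
\[ \E\|\Fh\|^2+\E\|\Fh-\bar F\|^2\ge\Lambda/2,\qquad\e n\alpha/\gamma=4\e\Lambda\gamma_{\max}/\gamma\le0.08\Lambda,\qquad\e\le0.02. \]
Adding the two inequalities gives $2\mathcal R\ge0.268\Lambda$. So $\mathcal R>\Lambda/8\ge\gamma p^2\ln(n)/160$.
\end{proof}

\end{document}
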